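# A short proof of the Vavilov–Zhang triple congruence, with the sharp level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vavilov and Zhang proved a congruence relating three commutators of opposite transvections over an arbitrary associative ring. We prove it by a four-line computation that uses only the Steinberg relations. The same computation lowers the level of the congruence from $ABC+BCA+CAB$ to the ideal generated by $abca$, $bcab$ and $cabc$. This level is optimal.

## 1. Introduction

Let $R$ be an associative ring with $1$, and let $n\ge 3$. All ideals are two-sided. We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The transvections $t_{ij}(\xi)=1+\xi e_{ij}$, for $i\ne j$, are additive in $\xi$ and satisfy the Steinberg relations

$$
[t_{ij}(\xi),t_{jk}(\eta)]=t_{ik}(\xi\eta)\quad(i\ne k),\qquad
[t_{ij}(\xi),t_{kl}(\eta)]=1\quad(j\ne k,\ i\ne l).
\tag{1}
$$

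For an ideal $I$, let $E(n,I)$ be the group generated by all $t_{ij}(\xi)$ with $\xi\in I$. Let $E(n,R,I)$ be its normal closure in $E(n,R)$. Put

$$Y_{ij}(\xi,\eta)=[t_{ij}(\xi),t_{ji}(\eta)];$$

this is the element $y_{ij}(\xi,\eta)$ of [4]. For distinct indices $i,j,h$ and $a,b,c\in R$, set

$$T=Y_{ij}(ab,c)\,Y_{jh}(ca,b)\,Y_{hi}(bc,a).$$

**Theorem 1** (Vavilov–Zhang [4, Theorem 1]). *Let $A,B,C$ be ideals of $R$, and let $a\in A$, $b\in B$, $c\in C$. Then*

$$T\equiv 1\pmod{E(n,R,ABC+BCA+CAB)}.$$

### The known proof

The proof in [4, §10] writes $t_{ij}(-ab)$ as a commutator and conjugates it by $t_{ji}(c)$. The authors trace this computation to Mennicke, in the form given in [1, Theorem 5.4]. They expand the result into four conjugated commutators and treat these separately. To remove the conjugations, correct the signs and reorder the factors, they use two auxiliary results. Both hold modulo $E(n,R,AB+BA)$, for $a\in A$ and $b\in B$.

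- **Centrality.** The element $Y_{ij}(a,b)$ commutes with all of $E(n,R)$. This is [4, Lemma 14], first proved in [2]. In [4] it is derived from Lemmas 9, 10 and 13, using parabolic subgroups and induction on word length.
- **Sign rules.** One has $Y_{ij}(a,b)^{-1}\equiv Y_{ij}(-a,b)\equiv Y_{ij}(a,-b)$. This is part of [4, Lemma 15], quoted from [3].

The authors also remark, without details, that the Hall–Witt identity could be used. Their sequel [5] uses the same four-factor expansion for related results. I know of no other written proof of Theorem 1.

### What is new

We keep the classical idea of conjugating a commutator. The new observation is that, beyond (1), the only fact needed is that the three transvections $t_{ij}(ab)$, $t_{jh}(ca)$, $t_{hi}(bc)$ commute in the quotient. The proof then needs no centrality lemma, sign rules, four-factor expansion or Hall–Witt identity. It also gives the exact level of $T$.

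**Theorem 2.** *Let $a,b,c\in R$, and let $I$ be any ideal of $R$. Then*

$$T\in E(n,R,I)\quad\Longleftrightarrow\quad abca,\ bcab,\ cabc\in I.$$

The implication $\Leftarrow$ contains Theorem 1, because $abca\in ABC$, $bcab\in BCA$ and $cabc\in CAB$. It shows that Theorem 1 holds even with the smaller ideal $ABCA+BCAB+CABC$. For commutative $R$, this ideal is $ABC(A+B+C)$.

Section 2 proves this implication, and so is the entire proof of Theorem 1. Section 3 proves the converse. Section 4 derives the principal corollary of [4].

## 2. The proof

Assume that $abca,bcab,cabc\in I$. Put

$$x=t_{ih}(a),\qquad y=t_{hj}(b),\qquad z=t_{ji}(c),$$

$$p=[x,y]=t_{ij}(ab),\qquad q=[y,z]=t_{hi}(bc),\qquad r=[z,x]=t_{jh}(ca).$$

Then $T=[p,z]\,[r,y]\,[q,x]$. By (1), transvections in the same row or in the same column commute, and

$$[p,r]=t_{ih}(abca),\qquad [q,p]=t_{hj}(bcab),\qquad [r,q]=t_{ji}(cabc).\tag{2}$$

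From now on we work in $E(n,R)/E(n,R,I)$, where the commutators (2) are trivial. Thus, among our six elements,

> $p$ commutes with all except possibly $z$,
> $q$ commutes with all except possibly $x$,
> $r$ commutes with all except possibly $y$.

In particular, $[q,x]$ commutes with $r$. It also commutes with $y$, since ${}^y[q,x]=[q,p^{-1}x]=[q,x]$. Now

$$
\begin{aligned}
{}^zp&=q\,[{}^zx,{}^zy]\,q^{-1}
&&\text{($q$ commutes with $z$ and $p$)}\\
&=q\cdot rx\cdot yq^{-1}\cdot x^{-1}r^{-1}\cdot y^{-1}q\cdot q^{-1}
&&\text{(${}^zx=rx$ and ${}^zy=q^{-1}y=yq^{-1}$)}\\
&=ry\cdot qxq^{-1}x^{-1}\cdot r^{-1}y^{-1}\cdot p
&&\text{($xy=pyx$; move $p$ to the end and $q$ past $ry$)}\\
&=[r,y]\,[q,x]\,p
&&\text{($[q,x]$ commutes with $r$ and $y$).}
\end{aligned}
$$

Hence $[r,y][q,x]=[z,p]=[p,z]^{-1}$, so $T=1$ in the quotient. ∎

**Remark.** Only the relations (1) and the triviality of the three commutators (2) were used. So $T$ lies in the normal closure of those three elements inside $\langle x,y,z\rangle$, and the same statement holds in the Steinberg group $\operatorname{St}(n,R)$.

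## 3. The level is sharp

We prove the implication $\Rightarrow$ of Theorem 2. The matrix $Y_{ij}(\xi,\eta)$ differs from the identity only in the block with rows and columns $i,j$. That block is

$$
\begin{pmatrix}1+\xi\eta&\xi\\ \eta&1\end{pmatrix}
\begin{pmatrix}1+\xi\eta&-\xi\\ -\eta&1\end{pmatrix}
=\begin{pmatrix}1+\xi\eta+\xi\eta\xi\eta&-\xi\eta\xi\\ \eta\xi\eta&1-\eta\xi\end{pmatrix}.
\tag{3}
$$

If $T\in E(n,R,I)$, then $T\equiv1$ entrywise modulo $I$. Hence, entrywise modulo $I$,

$$Y_{ij}(ab,c)\,Y_{jh}(ca,b)\equiv Y_{hi}(bc,a)^{-1}.$$

The $i$-th column of $Y_{jh}(ca,b)$ is that of the identity matrix. By (3), the $(j,i)$ entry on the left is therefore $cabc$. The $(j,i)$ entry on the right is $0$, so $cabc\in I$.

Cyclically permuting the three factors of $T$ replaces $T$ by a conjugate. The same argument, applied to the entries $(h,j)$ and $(i,h)$, therefore gives $bcab\in I$ and $abca\in I$. ∎

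**Example.** Let $R=\mathbb Z$, $n=3$, $A=B=C=2\mathbb Z$ and $a=b=c=2$. Theorem 1 gives level $8$, whereas the exact level is $16$. By (3),

$$Y_{12}(4,2)\equiv\operatorname{diag}(9,9,1)\pmod{16},$$

and this matrix does not commute with $t_{13}(1)$ modulo $16$. So the centrality of the factors, on which the earlier proof relies, can fail in the quotient used in Section 2.

## 4. The three ideals lemma

The principal consequence of Theorem 1 in [4] is the following.

**Corollary** ([4, Theorem 6]). *For ideals $A,B,C$ of $R$,*

$$[E(n,AB),E(n,C)]\le[E(n,BC),E(n,A)]\cdot[E(n,CA),E(n,B)].$$

Passing from elements to subgroups requires one known fact, a consequence of [2, Theorem 2]. It plays no part in Theorems 1 and 2. For completeness we include a proof, which follows the ideas of [2] and the classical generation argument of Stein, Tits and Vaserstein.

**Lemma** (Vavilov–Zhang). *The group $H=[E(n,A),E(n,B)]$ is normal in $E(n,R)$.*

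*Proof.* Put $D=AB+BA$, and let $G_{ij}$ be the group generated by all $t_{ij}(\xi)$ and $t_{ji}(\xi)$ with $\xi\in R$. Let $g\in G_{ij}$ have $2\times2$ block $\bar g$, and let $h\ne i,j$. Conjugation by $g$ acts as follows:

- on $t_{ih}(\xi)t_{jh}(\eta)$, it multiplies the column $(\xi,\eta)^{\mathsf T}$ on the left by $\bar g$;
- on $t_{hi}(\xi)t_{hj}(\eta)$, it multiplies the row $(\xi,\eta)$ on the right by $\bar g^{-1}$;
- it fixes $t_{kl}(\xi)$ when $k,l\notin\{i,j\}$.

This has two consequences.

(a) If $d\in D$, then ${}^gt_{ij}(d)\in H$. Indeed, ${}^gt_{ij}(ab)=[{}^gt_{ih}(a),{}^gt_{hj}(b)]\in H$ for $a\in A$ and $b\in B$. The same holds for $ba$, and $d$ is a sum of such products.

(b) If $g\equiv1$ modulo $D$ and $\{k,l\}\ne\{i,j\}$, then $[g,t_{kl}(\xi)]\in E(n,D)$.

Let $L$ be generated by the elements in (a), for all $i\ne j$. Then $E(n,D)\le L\le H$. The conjugate of a generator ${}^gt_{ij}(d)$ by $t_{kl}(\xi)$ is again a generator if $\{k,l\}=\{i,j\}$. Otherwise it lies in $L$ by (b), applied to that generator. Thus $L$ is normal in $E(n,R)$.

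By (1), the commutator of a generator of $E(n,A)$ with a generator of $E(n,B)$ either lies in $E(n,D)$ or has the form $Y_{ij}(a,b)$. By (3) and (b), the latter commutes modulo $L$ with every $t_{kl}(\xi)$ such that $\{k,l\}\ne\{i,j\}$. These transvections generate $E(n,R)$, by (1). So the images of $E(n,A)$ and $E(n,B)$ commute modulo the centre of $E(n,R)/L$. Hence $H/L$ is central, and $H$ is normal. ∎

*Proof of the Corollary.* Let $K$ be the right-hand side, and put $I=ABC+BCA+CAB$. By the Lemma, $K$ is a normal subgroup of $E(n,R)$. By (1) it contains $E(n,I)$, and hence $E(n,R,I)$.

It suffices to show that $[t_{ij}(ab),t_{kl}(c)]\in K$ for $a\in A$, $b\in B$ and $c\in C$. If $(k,l)\ne(j,i)$, this commutator lies in $E(n,I)$ by (1). If $(k,l)=(j,i)$, it is the first factor of $T$, for any choice of $h\ne i,j$. The other two factors lie in $K$ by definition, and $T\in K$ by Theorem 1. ∎
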